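\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\newcommand{\volHT}{\vol_{\mathrm{HT}}}

\begin{document}

\title{The $Q$-Symmetric Viterbo Inequality Via Maps Into Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaidez and Tanny proved Viterbo's inequality for convex bodies in $\R^4$ with
the symmetry of the quaternion group, by reducing it to Ivanov's Finsler version
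of the Pu inequality. We give a short proof that quotes no systolic inequality.
The volume bound comes from an explicit $1$-Lipschitz map of a disk into
$\ell_1^n$ and the formula for the area of a sum of segments. The reduction to a
surface takes two identities in complex coordinates. We also recover the version
for fiberwise convex domains and the description of the smooth optimizers.
\end{abstract}

\maketitle

\section{Introduction}

Viterbo \cite{Vit} conjectured that the ball has the largest symplectic capacity
among convex bodies of a given volume. For a smooth star-shaped domain
$X\subset\R^4$, let $\sys(X)$ be the least period of a closed Reeb orbit on
$\partial X$. For convex $X$ this number is the Ekeland-Hofer-Zehnder capacity
\cite{HZ}, which is monotone, scales quadratically, and defines $\sys(X)$ for
all convex bodies. In dimension four, the conjecture for this capacity reads
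\begin{equation}\label{eq:viterbo}
\sys(X)^2\le 2\vol(X).
\end{equation}

Haim-Kislev and Ostrover \cite{HKO} found a convex body for which
\eqref{eq:viterbo} fails. The inequality does hold for convex bodies invariant
under the Hopf circle action \cite{GHR}, and Chaidez and Tanny \cite{CT} showed
that a finite group can be enough. Identify $\R^4$ with the quaternions $\HH$,
with Liouville form $\lambda_q(v)=\frac12\re(qI\bar v)$. The group
$Q=\{\pm1,\pm I,\pm J,\pm K\}$ acts by right multiplication. A smooth
star-shaped domain is \emph{convex along $J$-complex lines} if it meets each
plane $\operatorname{span}(q,qJ)$ in a convex set.

\begin{mainthm}[$Q$-Symmetric Viterbo, \cite{CT}]\label{thm:main}
Let $X\subset\HH$ be either a convex body or a smooth domain that is convex along
$J$-complex lines. If $X$ is $Q$-invariant, then $\sys(X)^2\le2\vol(X)$.
\end{mainthm}

\begin{mainthm}[Smooth Optimizers, \cite{CT}]\label{thm:equality}
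A smooth domain as in Theorem \ref{thm:main} gives equality exactly when it is
symplectomorphic to a ball.
\end{mainthm}

The purpose of this note is to prove these theorems more simply. For Theorem
\ref{thm:main} we use only the basic theory of geodesics, the topology of the
plane, Rademacher's theorem and the area formula. For Theorem \ref{thm:equality}
we also quote, as \cite{CT} does, the fact that Zoll domains in $\R^4$ are balls.

\subsection{From Disks To Cubes}
Following \cite{CT}, we view $X$ as a double cover of the unit codisk bundle of a
Finsler sphere. A shortest path between antipodal points, of length $L$, gives a
closed Reeb orbit of period $4L$. Together with its antipodal image, it cuts the
sphere into two disks. The real task is to show that the codisk bundle of each
disk has volume at least $2L^2$.

To do this, we write down a $1$-Lipschitz map from the disk to $\ell_1^n$ that
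sends the boundary along $2n$ edges of a cube of side $L/n$. Each codisk then
contains a sum of $n$ segments, whose area is four times the sum of the absolute
Jacobians of the $\binom n2$ projections to coordinate planes. Each projection
covers a square of side $L/n$. The volume is therefore at least
$4\binom n2(L/n)^2$, which tends to $2L^2$.

\subsection{Comparison With Earlier Proofs}
In \cite{CT}, the volume bound is quoted from Ivanov \cite{Iva}, who extended
Pu's inequality \cite{Pu} to reversible Finsler metrics. Ivanov also cuts along a
shortest loop, as Gromov \cite{Gro} did, and uses the distances to equally spaced
points on it. We keep these two ideas. His proof \cite[\S\S2--4]{Iva} goes on to
identify the differentials of the distance functions with Legendre transforms of
uniquely determined geodesic directions. It shows that they are cyclically
ordered, computes the signed area of the possibly degenerate polygon that they
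span, and applies Stokes' theorem to a Lipschitz chain. None of these steps
occurs here. Our estimate on the disk uses no geodesics, no strict convexity and
no signed areas, and the metric need only be continuous.

Cossarini \cite{Cos} gave another proof of Ivanov's theorem. He approximates the
metric by a finite system of curves and then finds $\binom n2$ crossings, using
Steinitz's algorithm or a theorem of Lins \cite{Lin}. Our $\binom n2$ squares
play the role of these crossings, but they require neither the approximation
theorem nor the combinatorial reduction.

The passage from $X$ to the sphere is due to Chaidez and Tanny, with a precursor
in \cite{HP}. They construct the cover through five lemmas on quaternion products
and prove strong convexity by a curvature computation. We replace the first
argument by the identity \eqref{eq:liouville} and the second by the inequality
\eqref{eq:parabola}.

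\begin{remark*}[Sources Of The Cube Map]
For a planar graph, the existence of a $1$-Lipschitz map to $\ell_1$ that is
isometric on one face is a form of the Okamura-Seymour theorem \cite{OS}; see
\cite{LMM}. Differences of distances to consecutive vertices of a face are the
\emph{patterns} studied in \cite{LP,MWW}. Lemmas \ref{lem:variation} and
\ref{lem:cube} are continuous analogues of these ideas. Bounding area by mapping
onto a square goes back to Besicovitch \cite{Bes}. We have not seen them combined
to prove the Pu inequality.
\end{remark*}

\subsection*{Outline}
Section \ref{sec:finsler} fixes notation, and Section \ref{sec:systolic} proves
the volume bound. Section \ref{sec:cover} describes the cover, and Section
\ref{sec:applications} deduces both theorems.

\subsection*{AI Disclosure}
This note was written by an AI system.

\section{Finsler Geometry}\label{sec:finsler}

In this section, we collect the standard material that we need. A \emph{Finsler
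metric} on a compact connected surface $M$ is a continuous function $F$ on $TM$
that is a symmetric norm on every tangent plane. The distance $d(x,y)$ is the
infimum of the lengths of piecewise smooth paths in $M$ from $x$ to $y$. The dual
norm $F^*$ has unit disks
\[
D_x^*=\{p\in T_x^*M : p(v)\le F(v)\text{ for all }v\in T_xM\}.
\]
The \emph{Holmes-Thompson volume} $\volHT(M)$ is the symplectic volume of
$\{F^*\le1\}$. In coordinates it equals $\int\area(D^*_x)\,dx$.

We call $F$ \emph{regular} if $F^*$ is smooth off the zero section and its
fiberwise Hessian at each $p\ne0$ is positive on all vectors not parallel to $p$.
This is the usual strong convexity condition. For the following facts, see
\cite[Ch.~6 and \S14.8]{BCS} and \cite{DGZ}.

\begin{thm}[Geodesics]\label{thm:geodesics}
Let $F$ be a regular Finsler metric on a closed surface $M$. Any two points are
joined by a shortest path. The geodesics, meaning the locally shortest curves of
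unit speed, are smooth. Projection to $M$ is a bijection from the Reeb
trajectories of the canonical $1$-form on $\{F^*=1\}$ to the geodesics.
\end{thm}

\section{Systolic Geometry}\label{sec:systolic}

In this section, we construct the map into the cube and use it to bound volume.
Let $D$ be a closed disk with a Finsler metric $F$ and distance $d$.

\subsection{The Cube Map}
The Lipschitz constant of our map will come from the following estimate.

\begin{lemma}[Total Variation]\label{lem:variation}
Let $b_k$, for $k\in\Z/m$, be distinct points in cyclic order on $\partial D$.
Given $x,y\in D$, set $a_k=d(b_k,x)-d(b_k,y)$. Then
\[
\sum_{k\in\Z/m}|a_{k-1}-a_k|\le 4\,d(x,y).
\]
\end{lemma}

\begin{proof}
Fix a real number $r$ different from every $a_k$, and consider the disjoint sets
\[
U=\{b\in D: d(b,x)<d(b,y)+r\},\qquad V=\{b\in D: d(b,y)<d(b,x)-r\}.
\]
If $b\in U$, there is a path from $b$ to $x$ of length $\ell<d(b,y)+r$. The point
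$b'$ reached after length $t$ satisfies
\[
d(b',x)\le \ell-t<d(b,y)-t+r\le d(b',y)+r,
\]
so the path stays in $U$. Thus $U$ is path connected, and likewise so is $V$. Two
paths in a disk whose endpoints alternate along the boundary must meet. Hence the
cyclic sequence $a_k-r$ changes sign at most twice.

It follows that the intervals with endpoints $a_{k-1}$ and $a_k$ cover almost
every $r$ at most twice. They all lie in $[-d(x,y),d(x,y)]$, so their total
length is at most $4\,d(x,y)$.
\end{proof}

We say that $D$ \emph{fills a circle of length $2L$} if its boundary has a
parametrization $\gamma:\R/2L\Z\to\partial D$ such that
\begin{equation}\label{eq:circle}
d(\gamma(s),\gamma(t))=|s-t|\qquad\text{whenever }|s-t|\le L.
\end{equation}
Given $n\ge2$, put $\delta=L/n$ and divide $\R/2L\Z$ into the arcs
$A_k=[(k-1)\delta,k\delta]$, for $k\in\Z/2n$.

\begin{lemma}[Cube Map]\label{lem:cube}
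If $D$ fills a circle of length $2L$, then there are functions
$u_1,\dots,u_n:D\to\R$ with the following properties.
\begin{itemize}
\item[(a)] For all $x,y\in D$, we have $\sum_k|u_k(x)-u_k(y)|\le d(x,y)$.
\item[(b)] The function $u_k\circ\gamma$ has slope $1$ on $A_k$, slope $-1$ on
$A_{k+n}$, and slope $0$ on the other arcs.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b_k=\gamma(k\delta)$ for $k\in\Z/2n$, and define
\[
g_k=d(b_{k-1},\cdot)-d(b_k,\cdot),\qquad u_k=\tfrac14(g_k-g_{k+n}).
\]
Since $g_k(x)-g_k(y)=a_{k-1}-a_k$, Lemma \ref{lem:variation} gives (a). By
\eqref{eq:circle}, the function $d(b_k,\gamma(\cdot))$ has slope $1$ on
$A_{k+1},\dots,A_{k+n}$ and slope $-1$ on the remaining arcs. So $g_k\circ\gamma$
has slope $2$ on $A_k$, slope $-2$ on $A_{k+n}$, and slope $0$ elsewhere. This
gives (b).
\end{proof}

\subsection{Counting Squares}
We now obtain Ivanov's inequalities \cite{Iva} for the disk and the sphere.

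\begin{prop}[Filling Bound]\label{prop:filling}
If $D$ fills a circle of length $2L$, then $\volHT(D)\ge2L^2$.
\end{prop}

\begin{proof}
Identify $D$ with the Euclidean unit disk. The functions $u_k$ are Lipschitz, so
they are all differentiable at almost every interior point $x$. At such a point,
(a) gives $\sum_k|du_k(v)|\le F(v)$ for every $v$. Therefore $D_x^*$ contains the
Minkowski sum of the segments $[-du_k,du_k]$, and
\begin{equation}\label{eq:zonogon}
\area(D_x^*)\ \ge\ \area\Big(\sum_k[-du_k,du_k]\Big)
\ =\ 4\sum_{j<k}|\det(du_j,du_k)|.
\end{equation}
The equality is the classical formula for a zonogon. It follows by induction,
because adding a segment to a convex set increases the area by the length of the
segment times the width of the set in the perpendicular direction.

Fix $j<k$. By (b), the plane curve $(u_j,u_k)\circ\gamma$ moves right on $A_j$,
up on $A_k$, left on $A_{j+n}$ and down on $A_{k+n}$, each time by $\delta$, and
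is otherwise at rest. It winds once around a square of side $\delta$, so the
image of $D$ under $(u_j,u_k)$ contains that square. By the area formula,
\[
\int_D|\det(du_j,du_k)|\,dx\ge\delta^2.
\]
Integrating \eqref{eq:zonogon} gives
$\volHT(D)\ge4\binom n2\delta^2=2L^2(1-1/n)$. Now let $n\to\infty$.
\end{proof}

\begin{cor}[Antipodal Spheres]\label{cor:sphere}
Let $F$ be a regular Finsler metric on $S^2$ that is preserved by a smooth
involution $\tau$ without fixed points. Set $L=\min_x d(x,\tau x)>0$. Then there
is a geodesic $\gamma$ with $\gamma(t+L)=\tau\gamma(t)$ for all $t$, and
$\volHT(S^2)\ge4L^2$.
\end{cor}

\begin{proof}
Choose $x$ attaining the minimum and a unit speed path $\gamma:[0,L]\to S^2$ from
$x$ to $\tau x$. Extend it to a $2L$-periodic curve by
$\gamma(t+L)=\tau\gamma(t)$. Every arc of $\gamma$ of length $L$ joins a point to
its image under $\tau$, and so is a shortest path. Hence $\gamma$ satisfies
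\eqref{eq:circle}. In particular, it is a simple closed geodesic, and it bounds
two smooth disks. The distance between two boundary points within either disk is
at least their distance in $S^2$ and at most their distance along $\gamma$. So
both disks fill a circle of length $2L$, and Proposition \ref{prop:filling}
applies to each.
\end{proof}

\section{The Cover In Complex Coordinates}\label{sec:cover}

In this section, we pass from domains to metrics. Identify $\C$ with
$\operatorname{span}(1,J)$ and write a quaternion as $q=z+Iw$ with $z,w\in\C$.
Since $zI=I\bar z$, right multiplication is given by
\[
(z,w)J=(iz,iw),\qquad (z,w)I=(-\bar w,\bar z).
\]
The $J$-complex lines thus form the sphere $S^2=\mathbb{CP}^1$, with coordinate
$\zeta=w/z$, and $I$ induces the antipodal map $\tau(\zeta)=-1/\bar\zeta$. From
$\lambda_q=\frac12\langle qI,\cdot\rangle$ we get
\begin{equation}\label{eq:liouville}
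\lambda=\tfrac12\re(z\,dw-w\,dz)=\re(p\,d\zeta),\qquad\text{where }p=z^2/2.
\end{equation}
The same holds in the other chart, with $z/w$ and $-w^2/2$ in place of $\zeta$
and $p$. Note that $I$ preserves $\lambda$, while $J$ changes its sign.

By \eqref{eq:liouville}, the covector $\lambda_q$ is the pullback of a unique
covector $\pi(q)$ at $[z:w]\in S^2$. In coordinates, $\pi(z,w)=(w/z,z^2/2)$. So
\[
\pi:\HH\setminus0\longrightarrow T^*S^2\setminus S^2
\]
is a double cover with fibers $\{\pm q\}$, and it pulls the canonical $1$-form
$\re(p\,d\zeta)$ back to $\lambda$. Moreover $\pi(qJ)=-\pi(q)$ and
$\pi(qI)=\tau_*\pi(q)$, where $\tau_*$ is the cotangent lift of $\tau$.

Let $X=\{H\le1\}$ be a smooth $Q$-invariant star-shaped domain, with $H$
homogeneous of degree two. Since $H$ is even, we can write $H=N\circ\pi$. The
function $N$ is smooth and positive off the zero section, where we extend it by
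zero. It is fiberwise homogeneous of degree one, even, and $\tau_*$-invariant. We
call $X$ \emph{admissible} if $N=F^*$ for a regular Finsler metric $F$. This is
an open condition on $H|_{S^3}$ in the $C^2$ topology.

\begin{lemma}[Supporting Parabolas]\label{lem:parabola}
If $X$ is convex along $J$-complex lines, then it is admissible.
\end{lemma}

\begin{proof}
Work in either chart. Fix $\zeta$ and a point $p_0=z_0^2/2$ of the fiber with
$N(p_0)=1$. The slice $\{z:(z,\zeta z)\in X\}$ is convex and centrally symmetric,
and $z_0$ lies on its boundary. So it is contained in a strip $|\re(cz)|\le1$,
where $c\in\C$ and $\re(cz_0)=1$. By homogeneity, every $p=z^2/2$ satisfies
\begin{equation}\label{eq:parabola}
N(p)=H(z,\zeta z)\ \ge\ \big(\re(cz)\big)^2=|c^2p|+\re(c^2p),
\end{equation}
with equality on the ray through $p_0$. As $p_0$ varies, this exhibits $N$ as a
supremum of convex functions, so $N$ is a norm on the fiber. It also shows that
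the Hessian of $N$ at $p_0$ is at least that of $|c|^2|p|$, which is positive on
vectors not parallel to $p_0$.
\end{proof}

\section{Applications}\label{sec:applications}

We now combine the last two sections. For an admissible domain $X$, let $L$ be
the number that Corollary \ref{cor:sphere} assigns to its metric. Let $\phi_t$ be
the Reeb flow on $\partial X$, which commutes with right multiplication by $I$.

\subsection{The Viterbo Inequality}
The length $L$ controls both sides of \eqref{eq:viterbo}.

\begin{prop}[Quarter Orbits]\label{prop:quarter}
Let $X$ be admissible. Then $L$ is the least $T>0$ such that $\phi_T(q)=\pm qI$
for some $q\in\partial X$, and
\begin{equation}\label{eq:chain}
\sys(X)^2\le16L^2\le2\vol(X).
\end{equation}
\end{prop}

\begin{proof}
The cover $\pi$ carries $\phi_t$ to the Reeb flow on $\{F^*=1\}$. A trajectory
from $q$ to $\pm qI$ therefore projects to a unit speed path between antipodal
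points, and takes time at least $L$.

Conversely, let $\xi$ be the trajectory in $\{F^*=1\}$ over the geodesic $\gamma$
of Corollary \ref{cor:sphere}. The trajectories $\xi(t+L)$ and $\tau_*\xi(t)$ lie
over the same geodesic, so they agree by Theorem \ref{thm:geodesics}. If
$\pi(q)=\xi(0)$, it follows that $\phi_L(q)=\pm qI$. Then $\phi_{2L}(q)=-q$ and
$\phi_{4L}(q)=q$, so $\sys(X)\le4L$.

Finally, $\pi$ is a symplectic double cover, so
$\vol(X)=2\volHT(S^2)\ge8L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For smooth $X$, apply Lemma \ref{lem:parabola} and \eqref{eq:chain}. For an
arbitrary $Q$-invariant convex body, let $H$ be the square of the norm with unit
ball $X$, and set
\[
H_j(q)=\int_{S^3}H(gq)\,\rho_j(g)\,dg,
\]
where $\rho_j\ge0$ is a smooth approximate identity on the group of unit
quaternions. Each $H_j$ is convex, $Q$-invariant, homogeneous of degree two and
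smooth off the origin, so $\{H_j\le1\}$ satisfies \eqref{eq:viterbo}. Since
$H_j\to H$ uniformly on $S^3$, the monotonicity and scaling of $\sys$ and $\vol$
let us pass to the limit.
\end{proof}

\subsection{The Equality Case}
We finish with a standard perturbation argument; compare \cite{APB,Iva}. It uses
the following result of Abbondandolo, Bramham, Hryniewicz and Salom\~ao.

\begin{prop}[Zoll Domains, {\cite[Prop.~4.3]{ABHS}}]\label{prop:zoll}
If all Reeb orbits on the boundary of a smooth star-shaped domain in $\R^4$ are
closed and have the same minimal period, then the domain is symplectomorphic to
a ball.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
Balls give equality, and symplectomorphisms preserve $\sys$ and $\vol$.
Conversely, suppose that $X$ gives equality. By \eqref{eq:chain}, we have
$\sys(X)=4L$ and $\vol(X)=8L^2$. Consider the closed set
\[
Z=\{q\in\partial X:\phi_L(q)=\pm qI\}.
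\]
It is invariant under the flow and under $Q$, because $I$ commutes with the flow
and $J$ reverses it. If $Z=\partial X$, then $\phi_{4L}$ is the identity. Every
orbit then has minimal period $4L=\sys(X)$, and Proposition \ref{prop:zoll}
completes the proof.

Suppose instead that $Z\ne\partial X$. Choose a nonzero smooth $Q$-invariant
function $\chi\ge0$ on $\partial X$ that vanishes near $Z$, and extend it
homogeneously with degree two. For small $\epsilon>0$, the domain
$X_\epsilon=\{H+\epsilon\chi\le1\}$ is admissible. Its length $L_\epsilon$
satisfies
\[
8L_\epsilon^2\le\vol(X_\epsilon)<\vol(X)=8L^2.
\]
Also $L_\epsilon\to L$ as $\epsilon\to0$, since the ratio of the two metrics
tends uniformly to $1$. By Proposition \ref{prop:quarter}, there is a Reeb
trajectory on $\partial X_\epsilon$ that runs from some $q_\epsilon$ to
$\pm q_\epsilon I$ in time $L_\epsilon$. Along a sequence $\epsilon\to0$, these
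trajectories converge uniformly to a trajectory in $Z$. So they eventually lie in
an open set where $\chi=0$, and are Reeb trajectories of $\partial X$ itself.
Proposition \ref{prop:quarter} then gives $L_\epsilon\ge L$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHS} A. Abbondandolo, B. Bramham, U. L. Hryniewicz and
P. A. S. Salom\~ao, \emph{Sharp systolic inequalities for Reeb flows on the
three-sphere}, Invent. Math. 211 (2018), 687--778.

\bibitem{APB} J. C. \'Alvarez Paiva and F. Balacheff, \emph{Contact geometry and
isosystolic inequalities}, Geom. Funct. Anal. 24 (2014), 648--669.

\bibitem{BCS} D. Bao, S.-S. Chern and Z. Shen, \emph{An Introduction to
Riemann-Finsler Geometry}, Springer, 2000.

\bibitem{Bes} A. S. Besicovitch, \emph{On two problems of Loewner}, J. London
Math. Soc. 27 (1952), 141--144.

\bibitem{CT} J. Chaidez and S. Tanny, \emph{The Pu inequality and the Viterbo
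conjecture with finite symmetry}, arXiv:2610.31906.

\bibitem{Cos} M. Cossarini, \emph{Discrete surfaces with length and area and
minimal fillings of the circle}, arXiv:2009.02415.

\bibitem{DGZ} M. D\"orner, H. Geiges and K. Zehmisch, \emph{Finsler geodesics,
periodic Reeb orbits, and open books}, Eur. J. Math. 3 (2017), 1058--1075.

\bibitem{Gro} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential
Geom. 18 (1983), 1--147.

\bibitem{GHR} J. Gutt, M. Hutchings and V. G. B. Ramos, \emph{Examples around the
strong Viterbo conjecture}, J. Fixed Point Theory Appl. 24 (2022).

\bibitem{HKO} P. Haim-Kislev and Y. Ostrover, \emph{A counterexample to Viterbo's
conjecture}, arXiv:2405.16513.

\bibitem{HP} A. Harris and G. P. Paternain, \emph{Dynamically convex Finsler
metrics and $J$-holomorphic embedding of asymptotic cylinders}, Ann. Global Anal.
Geom. 34 (2008), 115--134.

\bibitem{HZ} H. Hofer and E. Zehnder, \emph{Symplectic Invariants and Hamiltonian
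Dynamics}, Birkh\"auser, 1994.

\bibitem{Iva} S. Ivanov, \emph{Filling minimality of Finslerian 2-discs}, Proc.
Steklov Inst. Math. 273 (2011), 176--190; arXiv:0910.2257.

\bibitem{LMM} J. R. Lee, M. Mendel and M. Moharrami, \emph{A node-capacitated
Okamura-Seymour theorem}, arXiv:1209.2744.

\bibitem{LP} J. Li and M. Parter, \emph{Planar diameter via metric compression},
Proceedings of STOC 2019.

\bibitem{Lin} S. Lins, \emph{A minimax theorem on circuits in projective graphs},
J. Combin. Theory Ser. B 30 (1981), 253--262.

\bibitem{MWW} S. Mozes, N. Wallheimer and O. Weimann, \emph{Improved compression
of the Okamura-Seymour metric}, arXiv:2202.05127.

\bibitem{OS} H. Okamura and P. D. Seymour, \emph{Multicommodity flows in planar
graphs}, J. Combin. Theory Ser. B 31 (1981), 75--81.

\bibitem{Pu} P. M. Pu, \emph{Some inequalities in certain nonorientable
Riemannian manifolds}, Pacific J. Math. 2 (1952), 55--71.

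\bibitem{Vit} C. Viterbo, \emph{Metric and isoperimetric problems in symplectic
geometry}, J. Amer. Math. Soc. 13 (2000), 411--431.

\end{thebibliography}

\end{document}
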